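\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{\ket{#1}\bra{#1}}
\newcommand{\Cfor}{C_{\mathrm{for}}}

\begin{document}

\title{Exact criteria for the superadditivity of convex roof coherence measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for the superadditivity of every convex roof coherence measure whose value on pure states is a function of a R\'enyi entropy. This class contains the six measures examined by Liu, Ding and Tong. For the whole class we also determine all continuous, monotone, dimension-independent lower bounds on the coherence of a multipartite state in terms of the coherences of its marginals, with their optimal constants. Among arbitrary convex roof measures, we show that the coherence of formation is, up to scale, the only one that is both additive and superadditive. Finally, we show that the known sufficient conditions for superadditivity are necessary in the R\'enyi class but not in general.
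\end{abstract}

\noindent Keywords: coherence measures, convex roof, superadditivity, R\'enyi entropy

\section{Introduction}

Superposition in a preferred basis is a resource in quantum metrology, thermodynamics and information processing \cite{Review}. Baumgratz, Cramer and Plenio formulated the axioms by which this resource is now quantified \cite{BCP}. Many measures obeying them are convex roofs, among them the coherence of formation \cite{Aberg,Yuan,WY}, the coherence concurrence \cite{Du,Qi} and the geometric measure of coherence \cite{Geo}.

For a composite system, one wants to know how the coherence of the whole limits that of the parts. A measure $C$ is called superadditive if
\begin{equation}
C(\rho_{AB})\geq C(\rho_A)+C(\rho_B) \label{SA}
\end{equation}
for all bipartite states in all finite dimensions, the reference basis being the product of the local ones. This property allows a measure to quantify correlations \cite{Tan} and to constrain asymptotic and catalytic transformations \cite{Ferrari,LRS}. It holds for the relative entropy of coherence \cite{Xi} and for the $l_1$ norm \cite{Tan}, and the latter has several multipartite refinements \cite{Jiang,QGY,Yang}.

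For convex roofs, Liu, Ding and Tong \cite{LDT} found two sufficient conditions on pure states. They deduced that the coherence of formation and the coherence concurrence are superadditive, and treated four further measures by individual counterexamples. Ren and Chen \cite{RC} gave multipartite sufficient conditions, and asked whether such conditions are also necessary, at least for specific measures. The obstacle to necessity is that it requires lower bounds on the convex roofs of mixed marginals.

In this paper, we obtain such bounds and use them to solve the problem for all measures that depend on a pure state through one R\'enyi entropy. Superadditivity turns out to be equivalent to the ordinary superadditivity of a function of one real variable (Theorem 1). More generally, every monotone trade-off relation between a multipartite state and its marginals reduces to an inequality for that function (Theorem 2). We then drop the restriction to R\'enyi entropies. We show that every superadditive convex roof regularizes to a multiple, possibly infinite, of the coherence of formation (Theorem 3). We also construct a superadditive convex roof that violates both conditions of Ref.~\cite{LDT} (Theorem 4).

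\section{Convex roof coherence measures}

A coherence measure is nonnegative and vanishes exactly on the states diagonal in the reference basis. It is convex, and it does not increase under incoherent operations, either deterministically or on average \cite{BCP}.

Let $f\geq0$ be a function on probability vectors of all finite lengths. We call $f$ \emph{admissible} if it is concave, is unchanged by permuting entries or appending zeros, and vanishes exactly on point masses. The convex roof coherence measures are precisely the convex roofs of admissible functions of the populations \cite{Du,Zhu}.

We extend $f$ to nonnegative vectors by $f(v)=|v|f(v/|v|)$ and $f(0)=0$, where $|v|=\sum_iv_i$. Concavity then reads
\begin{equation}
f(v+w)\geq f(v)+f(w), \label{sup}
\end{equation}
so $f$ is nondecreasing in each entry. It is also Schur concave. In particular, $f(p)\leq f(u_N)$ if the probability vector $p$ has at most $N$ nonzero entries, where $u_N$ is uniform on $N$ points. For an unnormalized vector $\ket\phi=\sum_i\phi_i\ket i$ we write $f[\phi]=f\big((|\phi_i|^2)_i\big)$. The convex roof is
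\begin{equation}
C_f(\rho)=\inf\Big\{\sum_mf[\phi_m]:\ \rho=\sum_m\proj{\phi_m}\Big\}.
\end{equation}
The Shannon entropy $H$, in bits, gives the coherence of formation $\Cfor$.

We need two elementary properties. Consider a pure state of the parties $[n]=\{1,\dots,n\}$ with populations $P(i_1,\dots,i_n)$, and let $S\subseteq[n]$. For each basis label $z$ of the parties outside $S$, let $P^z$ be the array obtained from $P$ by setting to zero the entries inconsistent with $z$. Measuring those parties decomposes the marginal $\rho_S$, so
\begin{equation}
C_f(\rho_S)\leq\sum_zf(P^z). \label{meas}
\end{equation}
With Eq.~(\ref{sup}) and convexity, this gives $C_f(\rho_S)\leq C_f(\rho)$ for every state. Next, if states $\rho_j$ are supported on disjoint sets of basis vectors, Eq.~(\ref{sup}) and convexity give the known identity \cite{Yu}
\begin{equation}
C_f\Big(\sum_j\lambda_j\rho_j\Big)=\sum_j\lambda_jC_f(\rho_j). \label{block}
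\end{equation}

The two conditions of Ref.~\cite{LDT} require that, for every probability matrix $P$ with rows $P_{i\cdot}$, columns $P_{\cdot j}$ and vector of row sums $q$,
\begin{align}
f(P)&\geq f(q)+\sum_if(P_{i\cdot}), \label{L1}\\
f(P)&\geq\sum_jf(P_{\cdot j})+\sum_if(P_{i\cdot}). \label{L2}
\end{align}
The first implies the second by Eq.~(\ref{sup}). The second implies superadditivity by Eq.~(\ref{meas}) and convexity.

We say that $f$ and $C_f$ have \emph{order} $\alpha\in(0,\infty]$ if $f(p)$ depends only on the R\'enyi entropy $H_\alpha(p)=(1-\alpha)^{-1}\log_2\sum_ip_i^\alpha$. Here $H_1=H$ and $H_\infty(p)=-\log_2\max_ip_i$. For $\alpha\leq1$ we define
\begin{equation}
D(v)=\begin{cases}\sum_iv_i^\alpha-|v|^\alpha,&0<\alpha<1,\\[2pt]
|v|\log_2|v|-\sum_iv_i\log_2v_i,&\alpha=1.\end{cases} \label{D}
\end{equation}
A function of order $\alpha\leq1$ can then be written on probability vectors as
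\begin{equation}
f(p)=F(D(p)),
\end{equation}
with a unique $F:[0,\infty)\to[0,\infty)$.

\section{Theorems on superadditivity}

\subsection{Measures determined by a R\'enyi entropy}

The criterion for superadditivity involves only the function $F$.

\medskip
\noindent\emph{Theorem 1.} A convex roof coherence measure of order $\alpha\in(0,\infty]$ is superadditive if and only if $\alpha\leq1$ and
\begin{equation}
F(t_1+t_2)\geq F(t_1)+F(t_2)\qquad\text{for all }t_1,t_2\geq0. \label{crit}
\end{equation}
For these measures, each of the conditions (\ref{L1}) and (\ref{L2}) is equivalent to superadditivity.
\medskip

The same function governs all trade-off relations of the form
\begin{equation}
C_f(\rho)\geq\Phi\big((C_f(\rho_S))_S\big). \label{trade}
\end{equation}
Here $S$ runs over the nonempty proper subsets of $[n]$, and $\Phi$ is continuous and nondecreasing in each of its nonnegative arguments. Write $t_S=\sum_{k\in S}t_k$ and
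\begin{equation}
\mathcal R=\Big\{\big(F(t_S)\big)_{\emptyset\neq S\subseteq[n]}:\ t_1,\dots,t_n\geq0\Big\}.
\end{equation}
For a vector $y$ indexed in this way, $\Phi(y)$ ignores the coordinate $y_{[n]}$.

\medskip
\noindent\emph{Theorem 2.} Let $C_f$ have order $\alpha$, and let the local dimensions be arbitrary.

(a) If $\alpha\leq1$, Eq.~(\ref{trade}) holds for all pure states if and only if $y_{[n]}\geq\Phi(y)$ on $\mathcal R$. It holds for all states if and only if $y_{[n]}\geq\Phi(y)$ on the convex hull of $\mathcal R$. For convex $\Phi$ the two conditions coincide.

(b) If $\alpha>1$, then $f$ is bounded, and Eq.~(\ref{trade}) holds for all states if and only if $x\geq\Phi(x,\dots,x)$ for $0\leq x\leq\sup f$. Thus the only valid relations are those implied by $C_f(\rho_S)\leq C_f(\rho)\leq\sup f$.
\medskip

The proof begins with a description of the admissible functions of a given order.

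\medskip
\noindent\emph{Lemma.} (i) For $0<\alpha\leq1$, the function $\tau=D^{1/\alpha}$ is admissible.

(ii) For $0<\alpha\leq1$, the function $F\circ D$ is admissible if and only if $G(x)=F(x^\alpha)$ is concave and nondecreasing on $[0,\infty)$ and vanishes exactly at $0$. In particular, $F$ is then continuous on $(0,\infty)$.

(iii) Every admissible function of order $\alpha>1$ is bounded.
\medskip

In (i), only concavity for $\alpha<1$ needs proof. At an interior point $p$ of the simplex, the derivatives of $D$ in a direction $w$ with $\sum_iw_i=0$ are
\[
D'=\alpha\sum_i(p_i^{\alpha-1}-1)w_i,\qquad D''=-\alpha(1-\alpha)\sum_ip_i^{\alpha-2}w_i^2 .
\]
Hence
\[
\tau''=(1-\alpha)D^{1/\alpha-2}\Big[\Big(\sum_i(p_i^{\alpha-1}-1)w_i\Big)^2-D\sum_ip_i^{\alpha-2}w_i^2\Big].
\]
The bracket is nonpositive by the Cauchy--Schwarz inequality, because
\[
\sum_ip_i^{2-\alpha}(p_i^{\alpha-1}-1)^2=\sum_ip_i^\alpha-2+\sum_ip_i^{2-\alpha}\leq D(p).
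\]
Concavity extends to the boundary by continuity. This proves (i). It also proves sufficiency in (ii), since $F\circ D=G\circ\tau$.

Now let $f$ be admissible of any order $\alpha$. The segment from $p$ to the point mass at its largest entry consists of vectors that majorize $p$, and $H_\alpha$ takes every value in $[0,H_\alpha(p)]$ on it. By Schur concavity, $f$ is a nondecreasing function of $H_\alpha$.

If $\alpha>1$, let $p'$ be the average of $p$ and a point mass. Then $f(p)\leq2f(p')$. Since $p'$ has an entry of at least $1/2$, $H_\alpha(p')$ is bounded by a constant depending only on $\alpha$. Thus $f(p)\leq2f(u_N)$ for a fixed $N$, which proves (iii).

If $\alpha\leq1$, put $L_N=N^{1/\alpha-1}$ for $\alpha<1$ and $L_N=\log_2N$ for $\alpha=1$. Fix $x_1,\dots,x_m\geq0$. Let $v_N$ have one entry tending to $1$ and, for each $k$, $N$ entries equal to $x_k/(NL_N)$. Substitution in Eq.~(\ref{D}) gives
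\begin{equation}
|v_N|\to1,\qquad D(v_N/|v_N|)\to\sum_kx_k^\alpha\qquad(N\to\infty). \label{tail}
\end{equation}
Take $m=1$, $x_1=x$ and first entry $1-x/L_N$. Then $v_N$ is a probability vector depending affinely on $x\in[0,L_N]$. So $f(v_N)$ is concave in $x$, vanishes at $0$, and converges to $G(x)$ at each continuity point of the monotone function $G$. For continuity points $x<x'$ we obtain $G(x)\geq(x/x')G(x')$, which excludes jumps in $(0,\infty)$. Therefore $G$ is a pointwise limit of concave functions on all of $[0,\infty)$. This proves the lemma.

\medskip
We now prove Theorems 1 and 2 in three steps. In the first two, $\alpha\leq1$.

First, we show that for every pure state there are $t_1,\dots,t_n\geq0$ such that, simultaneously for all $S$,
\begin{equation}
C_f(\rho)=F(t_{[n]}),\qquad C_f(\rho_S)\leq\sum_zf(P^z)\leq F(t_S). \label{upper}
\end{equation}
For any nonnegative array $P$, let $P(i_1,\dots,i_k)$ denote its sum over the remaining indices, and set
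\begin{equation}
t_k(P)=\sum_{i_1,\dots,i_{k-1}}D\big(P(i_1,\dots,i_{k-1},\cdot)\big).
\end{equation}
The sum over $k$ telescopes to $\sum_kt_k(P)=D(P)$, which is the usual chain rule for these entropies \cite{Daroczy}. This gives the equality in Eq.~(\ref{upper}).

Consider $\Theta_S(P)=\big(\sum_{k\in S}t_k(P)\big)^{1/\alpha}$. It is obtained by applying the map $(b_j)\mapsto(\sum_jb_j^\alpha)^{1/\alpha}$ to the numbers $\tau\big(P(i_1,\dots,i_{k-1},\cdot)\big)$ with $k\in S$. Each of these numbers is superadditive in $P$, by part (i) of the lemma and Eq.~(\ref{sup}). The outer map is nondecreasing, and it is superadditive by the reverse Minkowski inequality. Hence $\Theta_S$ is superadditive.

In $P^z$ the index $i_k$ is fixed for $k\notin S$, so $t_k(P^z)=0$ for those $k$. Thus $\Theta_S(P^z)=\tau(P^z)$. Since $P=\sum_zP^z$, we obtain $\sum_z\tau(P^z)\leq\Theta_S(P)$. Omitting zero arrays and using part (ii) of the lemma,
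\[
\sum_zf(P^z)=\sum_z|P^z|\,G\Big(\frac{\tau(P^z)}{|P^z|}\Big)\leq G\Big(\sum_z\tau(P^z)\Big)\leq G(\Theta_S(P))=F(t_S).
\]
This proves Eq.~(\ref{upper}).

Second, we show that every point of $\mathcal R$ is approached by pure states. Let $\sigma=\proj\chi+r\proj0$, where $\ket0$ is a basis vector, $r\geq0$ and $\langle0|\chi\rangle=\sqrt a>0$. We claim that, for any admissible $f$,
\begin{equation}
\big(1-\sqrt{r/a}\big)f[\chi]\leq C_f(\sigma)\leq f[\chi]. \label{lower}
\end{equation}
The upper bound comes from the given decomposition. For the lower bound we may assume that $r>0$ and that $\ket\chi$ is not proportional to $\ket0$. The vectors of any decomposition lie in the range of $\sigma$, so $\ket{\phi_m}=\mu_m\ket\chi+\nu_m\sqrt r\ket0$. Comparing coefficients gives
\[
\sum_m|\mu_m|^2=\sum_m|\nu_m|^2=1,\qquad\sum_m\bar\mu_m\nu_m=0.
\]
Put $\zeta_m=\max\{0,-\mathrm{Re}\,\bar\mu_m\nu_m\}$. Then $\sum_m\zeta_m=\frac12\sum_m|\mathrm{Re}\,\bar\mu_m\nu_m|\leq\frac12$. The population of $\ket{\phi_m}$ on $\ket0$ is at least $a\big(|\mu_m|^2-2\zeta_m\sqrt{r/a}\big)$, and its other populations are $|\mu_m|^2$ times those of $\ket\chi$. Since $f$ is nonnegative, homogeneous and nondecreasing in each entry,
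\[
f[\phi_m]\geq\big(|\mu_m|^2-2\zeta_m\sqrt{r/a}\big)f[\chi].
\]
Summing over $m$ proves Eq.~(\ref{lower}).

Given $t_1,\dots,t_n\geq0$ and a large $N$, put $\epsilon_k=t_k^{1/\alpha}/L_N$, $a=1-\sum_k\epsilon_k$ and $\ket{+_N}=N^{-1/2}\sum_{i=1}^N\ket i$. Define
\begin{equation}
\ket{\Psi_N}=\sqrt a\,\ket0^{\otimes n}+\sum_{k=1}^n\sqrt{\epsilon_k}\,\ket0^{\otimes(k-1)}\ket{+_N}\ket0^{\otimes(n-k)}. \label{star}
\end{equation}
Such superpositions of the vacuum and a W-class state are familiar from the monogamy of entanglement \cite{KS}. The marginal $\rho_S$ has the form $\sigma$ above, with $r=\sum_{k\notin S}\epsilon_k\to0$ and with $\ket\chi$ consisting of the vacuum term and the terms $k\in S$. If $t_S>0$, Eq.~(\ref{tail}) and the continuity of $F$ give $f[\chi]\to F(t_S)$. If $t_S=0$, both quantities vanish. By Eq.~(\ref{lower}),
\begin{equation}
C_f(\rho_S)\to F(t_S)\qquad\text{for every nonempty }S\subseteq[n]. \label{attain}
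\end{equation}

Third, we deduce the theorems. Equations (\ref{upper}) and (\ref{attain}) prove the pure-state assertion of Theorem 2(a).

Suppose that $y_{[n]}\geq\Phi(y)$ on the convex hull of $\mathcal R$. Given $\rho$ and $\delta>0$, choose an ensemble for $\rho$ with average coherence at most $C_f(\rho)+\delta$. Averaging Eq.~(\ref{upper}) over it gives a point $y$ of the convex hull with $y_{[n]}\leq C_f(\rho)+\delta$ and, by convexity, $C_f(\rho_S)\leq y_S$. Equation (\ref{trade}) follows as $\delta\to0$.

Conversely, let $y=\sum_j\lambda_jy^{(j)}$ be a convex combination of points of $\mathcal R$. Mix the corresponding states (\ref{star}) with weights $\lambda_j$, placing them on disjoint sets of basis vectors at every site. By Eqs.~(\ref{block}) and (\ref{attain}), the mixture has $C_f(\rho_S)\to y_S$ for all nonempty $S$. So Eq.~(\ref{trade}) forces $y_{[n]}\geq\Phi(y)$. The last assertion of (a) is Jensen's inequality.

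In Theorem 2(b), boundedness is part (iii) of the lemma, and sufficiency follows from $C_f(\rho_S)\leq C_f(\rho)$. For necessity, take $\rho=(1-\lambda)\proj0^{\otimes n}+\lambda\proj{+_N}^{\otimes n}$. By Eq.~(\ref{block}), $C_f(\rho_S)=\lambda f(u_{N^{|S|}})\to\lambda\sup f$ for every nonempty $S$.

The choice $n=2$ and $\Phi(y)=y_{\{1\}}+y_{\{2\}}$ now gives the criterion in Theorem 1. For $n=2$, the first step also gives $f(q)=F(t_1)$ and $\sum_if(P_{i\cdot})\leq F(t_2)$. Hence Eq.~(\ref{crit}) implies Eq.~(\ref{L1}), which implies Eq.~(\ref{L2}), which implies superadditivity. Theorems 1 and 2 are proved.

\subsection{Arbitrary convex roof measures}

For a general admissible function, superadditivity fixes the behaviour on many copies.

\medskip
\noindent\emph{Theorem 3.} Let $C_f$ be any superadditive convex roof coherence measure. Then $c=\lim_{N\to\infty}f(u_N)/\log_2N$ exists in $(0,\infty]$, and for every state
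\begin{equation}
C_f(\rho)\leq\lim_{n\to\infty}\frac1nC_f(\rho^{\otimes n})=c\,\Cfor(\rho), \label{reg}
\end{equation}
where $\infty\cdot0=0$. If also $f(p\otimes p)\leq2f(p)$ for all $p$, in particular if $C_f$ is additive on product states, then $c<\infty$ and $C_f=c\,\Cfor$.
\medskip

Superadditivity gives $f(u_{N^m})\geq mf(u_N)$. Hence $f(u_M)\geq\lfloor\log_2M/\log_2N\rfloor f(u_N)$ for $M,N\geq2$. So the limit $c$ exists and equals $\sup_{N\geq2}f(u_N)/\log_2N>0$.

First, we prove $f\leq cH$ when $c<\infty$. The argument adapts the principle that superadditive, lower semicontinuous monotones bound asymptotic conversion rates \cite{Ferrari}. Let $\ket\psi$ have populations $p$, and fix $\delta>0$. Let $\ket{\psi_n}$ be the normalized projection of $\ket\psi^{\otimes n}$ onto the strings of probability at least $2^{-n(H(p)+\delta)}$. There are at most $2^{n(H(p)+\delta)}$ such strings, and their total probability tends to $1$. The one-party marginals of $\ket{\psi_n}$ all equal a state $\sigma_n$ with $\sigma_n\to\proj\psi$. Repeated use of Eq.~(\ref{SA}) gives
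\[
C_f(\sigma_n)\leq f[\psi_n]/n\leq c\,(H(p)+\delta).
\]
For $0<\theta<1$, choose $\gamma>0$ such that every unit vector with $|\langle\psi|\phi\rangle|^2\geq1-\gamma$ has populations at least $\theta p$. Such a vector has $f[\phi]\geq\theta f(p)$. By Markov's inequality, the other vectors in any ensemble for $\sigma_n$ have total weight at most $(1-\bra\psi\sigma_n\ket\psi)/\gamma\to0$. Thus $\theta f(p)\leq c(H(p)+\delta)$. Letting $\theta\to1$ and $\delta\to0$ gives $f\leq cH$, and so $C_f\leq c\,\Cfor$.

Second, we prove a matching lower bound. Fix $0<c'<c$ and choose $K$ with $f(u_k)\geq c'\log_2k-K$ for all $k$. A probability vector with $p_1\geq\dots\geq p_d$ is the mixture $\sum_k\lambda_ku_k$, where $\lambda_k=k(p_k-p_{k+1})$ and $p_{d+1}=0$. Since $u_k$ is supported on $i\leq k$,
\[
\sum_k\lambda_k\log_2k\geq\sum_ip_i\log_2i\geq H(p)-\log_2\sum_{i=1}^d\frac1i .
\]
The last step is Jensen's inequality, as in the standard bounds on guessing \cite{Arikan}. Concavity gives $f(p)\geq c'H(p)-c'\log_2(1+\ln d)-K$. For a $d$-dimensional state $\rho$, it follows that
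\[
C_f(\rho^{\otimes n})\geq c'\Cfor(\rho^{\otimes n})-c'\log_2(1+n\ln d)-K.
\]
Winter and Yang proved that $\Cfor(\rho^{\otimes n})=n\Cfor(\rho)$ \cite{WY}. The two bounds therefore give Eq.~(\ref{reg}).

Finally, if $f(p\otimes p)\leq2f(p)$ for all $p$, then Eq.~(\ref{reg}) along $n=2^m$ gives $cH(p)\leq f(p)$. Hence $c<\infty$ and $f=cH$, and Theorem 3 is proved.

\medskip
Outside the R\'enyi class, the conditions of Ref.~\cite{LDT} are no longer necessary. Define
\begin{equation}
g(p)=\sum_{i<j}\min\{p_i,p_j\},\qquad\eta(p)=\min_{|I|\leq3}\sum_{i\notin I}\sqrt{p_i},\qquad h=\tfrac12+7\eta+7\eta^2 .
\end{equation}

\noindent\emph{Theorem 4.} The function $f=\min\{g,h\}$ is admissible and continuous on every simplex. Its convex roof is superadditive, but it violates both Eq.~(\ref{L1}) and Eq.~(\ref{L2}).
\medskip

The function $g$ is concave, and $\eta$ and $\eta^2$ are minima of concave functions. So $f$ is admissible and continuous. We have $f(u_2)=f(u_3)=\frac12$. For $(\ket{00}+\ket{01}+\ket{10})/\sqrt3$, the left side of Eq.~(\ref{L2}) is $\frac12$ and the right side is $\frac23$. Thus both conditions fail.

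By convexity, it suffices to prove superadditivity for a pure state $\ket\psi$ with population matrix $P$. Call each row or column a line, and let $P_L$ be the restriction of $P$ to a line $L$. Two cells share at most one line, so Eq.~(\ref{meas}) gives
\begin{equation}
\Sigma:=C_f(\rho_A)+C_f(\rho_B)\leq\sum_Lf(P_L)\leq\sum_Lg(P_L)\leq g(P). \label{lines}
\end{equation}
It remains to show that $\Sigma\leq h(P)$. We may assume that both dimensions are at least two. Let $I$ consist of three cells of largest population. Write $\ket\psi=\ket{\psi'}+\ket\xi$, where $\ket{\psi'}$ is the part supported on $I$. With $\|\cdot\|_1$ denoting the sum of the moduli of the amplitudes, $\|\psi'\|_1\leq\sqrt3$ and $\|\xi\|_1=\eta:=\eta(P)$.

First, suppose that $I$ lies in a line $L_0$. Split $\eta=\eta_0+\eta_1$ into the contributions from inside and outside $L_0$. Then $f(P_{L_0})\leq\frac12+7\eta_0+7\eta_0^2$. Every pair of cells in another line includes a cell outside $L_0$. Using $\min\{x,x'\}\leq\sqrt{xx'}$, we get $\sum_{L\neq L_0}g(P_L)\leq\eta_1\|\psi\|_1$. Hence
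\[
\Sigma\leq\tfrac12+7\eta_0+7\eta_0^2+\eta_1(\sqrt3+\eta)\leq h(P).
\]

Second, suppose that $I$ lies in no line. We claim that the marginals of $\proj{\psi'}$ satisfy
\begin{equation}
C_g(\rho'_A)+C_g(\rho'_B)\leq\tfrac12. \label{half}
\end{equation}
If at most one pair of cells of $I$ shares a line, this follows from Eq.~(\ref{meas}). Otherwise $I$ is L-shaped, with population $a$ at the corner and $b,b'$ at the ends. The marginals are then qubit operators of trace $T=a+b+b'\leq1$, with off-diagonal moduli $\sqrt{ab}$ and $\sqrt{ab'}$. A qubit state $\sigma$ is a mixture of two pure states with the same off-diagonal element, and $\min\{x,1-x\}\leq2x(1-x)$. Thus $C_g(\sigma)\leq2|\sigma_{01}|^2$. The left side of Eq.~(\ref{half}) is therefore at most $2a(b+b')/T\leq\frac12$.

We now restore $\ket\xi$. After adding zero vectors if needed, every decomposition of $\rho'_A$ has the form $\ket{v_m}={}_B\langle e_m|\psi'\rangle$, with $\sum_m\proj{e_m}$ the identity on $B$ \cite{HJW}. Put $\ket{w_m}={}_B\langle e_m|\xi\rangle$. The vectors $\ket{v_m}+\ket{w_m}$ decompose $\rho_A$. Both $\min\{x^2,x'^2\}$ and $2xx'-\min\{x^2,x'^2\}$ are nondecreasing in $x,x'\geq0$, which gives
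\[
g[v_m+w_m]\leq g[v_m]+2\|v_m\|_1\|w_m\|_1+\|w_m\|_1^2 .
\]
Since $\|w_m\|_1\leq\sum_{ij}|\xi_{ij}||\langle e_m|j\rangle|$, Minkowski's inequality gives $\sum_m\|w_m\|_1^2\leq\eta^2$. Likewise $\sum_m\|v_m\|_1^2\leq3$. Summing over $m$ and minimizing over decompositions,
\[
C_g(\rho_A)\leq C_g(\rho'_A)+2\sqrt3\,\eta+\eta^2 .
\]
The same bound holds for $B$. As $C_f\leq C_g$, Eq.~(\ref{half}) yields $\Sigma\leq\frac12+4\sqrt3\,\eta+2\eta^2\leq h(P)$. Theorem 4 is proved.

\section{Applications of the theorems}

Each of the six measures in Ref.~\cite{LDT} has an order, so Theorem 2 gives its optimal trade-off relations. We work these out, together with those of a two-parameter family.

\subsection{The coherence of formation and the coherence concurrence}

For these two measures, superadditivity extends to overlapping subsystems.

The coherence of formation has $\alpha=1$ and $F(t)=t$. The coherence concurrence $C_C$ has $f(p)=(\sum_i\sqrt{p_i})^2-1$, so $\alpha=\frac12$ and $F(t)=t^2+2t$. For either measure and any weights $w_S\geq0$,
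\begin{equation}
\sum_Sw_SC(\rho_S)\leq C(\rho)\ \text{ for all }\rho
\quad\Longleftrightarrow\quad\sum_{S\ni k}w_S\leq1\ \text{ for all }k. \label{shearer}
\end{equation}
Necessity follows from Theorem 2 by taking only one $t_k$ nonzero. For sufficiency, $F(t)/t$ is nondecreasing, so
\[
\sum_Sw_SF(t_S)\leq F(t_{[n]})\sum_Sw_S\,t_S/t_{[n]}\leq F(t_{[n]}).
\]
A special case is
\begin{equation}
C(\rho_{AB})+C(\rho_{BC})+C(\rho_{AC})\leq2C(\rho_{ABC}). \label{han}
\end{equation}
Relations of this kind are known for the $l_1$ norm \cite{Jiang}. For $\Cfor$, sufficiency can also be obtained from Eq.~(\ref{meas}) and the Shannon entropy inequalities of Madiman and Tetali \cite{MT}.

Equation (\ref{han}) is not a consequence of superadditivity. Take $\alpha=\frac12$ and $F(t)=\min\{t^2,(t^2+2)/3\}$, which is admissible by the lemma. For $t_1\leq t_2$ we have $F(t_1)+F(t_2)\leq t_1^2+F(t_2)\leq F(t_1+t_2)$, so the measure is superadditive. However, $3F(1)=3>\frac{17}6=2F(\frac32)$, so it violates Eq.~(\ref{han}).

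For pure bipartite states, Theorem 2 also gives the optimal strengthening of Eq.~(\ref{SA}) for the concurrence. Writing $C_A=C_C(\rho_A)$ and $C_B=C_C(\rho_B)$,
\begin{equation}
C_C(\ket\psi_{AB})\geq C_A+C_B+2\big(\sqrt{1+C_A}-1\big)\big(\sqrt{1+C_B}-1\big).
\end{equation}
No correction term is possible for mixed states. Indeed, the convex hull of $\mathcal R$ contains every point $(x,x',x+x')$ with $x,x'\geq0$, as the midpoint of $(2x,0,2x)$ and $(0,2x',2x')$.

\subsection{Measures based on Tsallis, R\'enyi and unified entropies}

In this family, superadditivity has a sharp threshold.

The unified entropies \cite{HuYe} are
\begin{equation}
f_{\alpha,s}(p)=\frac{\big(\sum_ip_i^\alpha\big)^s-1}{(1-\alpha)s},\qquad\alpha\neq1.
\end{equation}
The value $s=1$ gives the Tsallis entropy and the limit $s=0$ the R\'enyi entropy. By Theorem 1, no admissible member with $\alpha>1$ is superadditive. Let $0<\alpha<1$, so that $F(t)$ is a positive multiple of $((1+t)^s-1)/s$. Then
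\[
\frac{xG''(x)}{G'(x)}=\alpha-1+\alpha(s-1)\frac{x^\alpha}{1+x^\alpha}.
\]
By the lemma, $f_{\alpha,s}$ is admissible exactly when $s\leq1/\alpha$. The smallest dimension-independent constant in $\sum_{k=1}^nC(\rho_k)\leq\kappa_nC(\rho)$ is
\begin{equation}
\kappa_n=\begin{cases}1,&1\leq s\leq1/\alpha,\\ n^{1-s},&0<s<1,\\ n,&s\leq0.\end{cases} \label{kappa}
\end{equation}
In particular, the measure is superadditive if and only if $s\geq1$.

To prove this, note that Theorem 2 gives $\kappa_n=\sup\sum_kF(t_k)/F(t_{[n]})$. For $s\geq1$, $F$ is convex and the supremum is $1$. For $s<1$, $F$ is concave, so $\kappa_n=\sup_{t>0}nF(t/n)/F(t)$. If $0<s<1$, the ratio $F(t)/t^s$ is proportional to $(1+1/t)^s-(1/t)^s$, which increases to $1$. This gives $\kappa_n=n^{1-s}$. If $s\leq0$, then $F(t/n)/F(t)\to1$ as $t\to\infty$, which gives $\kappa_n=n$.

For $s<1$, a positive power $C^\beta$ satisfies Eq.~(\ref{SA}) if and only if $s>0$ and $\beta\geq1/s$. To see this, take $\Phi(y)=(y_{\{1\}}^\beta+y_{\{2\}}^\beta)^{1/\beta}$. Necessity follows from $F(2t)/F(t)\to2^{\max\{s,0\}}$. Sufficiency holds because $\Phi$ is then convex and $F(t)^\beta/t$ is nondecreasing.

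\subsection{The measure based on the $\frac12$-entropy}

This measure violates superadditivity by the largest possible factor, and it already fails on two qubits.

The measure $C_{1/2}$ has $f(p)=2\log_2\sum_i\sqrt{p_i}$. Up to scale it is the case $\alpha=\frac12$, $s=0$ above, so $\kappa_n=n$.

Its non-superadditivity was stated in Ref.~\cite{LDT}, but the argument there needs a correction. It evaluates the marginals by a qubit formula equivalent to $C_{1/2}(\sigma)=\log_2(1+2|\sigma_{01}|)$. Formulas of this type are valid when the right side is convex in $|\sigma_{01}|$ \cite{Cui}, which is not the case here. For the equal mixture of a maximally coherent qubit and a maximally mixed one, the formula gives $\log_2\frac32$, whereas convexity gives $C_{1/2}\leq\frac12$.

A valid two-qubit counterexample is
\[
\ket\psi=\big(10\ket{00}+\ket{01}+\ket{10}\big)/\sqrt{102}.
\]
From $\ln(1+x)\geq x-x^2/2$, any qubit vector satisfies $(\ln2)f[\phi]\geq2|\phi_0\phi_1|-2|\phi_1|^2$. Summing over a decomposition gives $(\ln2)C_{1/2}(\sigma)\geq2|\sigma_{01}|-2\sigma_{11}$. Both marginals of $\ket\psi$ have $\sigma_{01}=10/102$ and $\sigma_{11}=1/102$. Therefore
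\[
(\ln2)\big[C_{1/2}(\rho_A)+C_{1/2}(\rho_B)\big]\geq\frac6{17}>\ln\frac{24}{17}=(\ln2)\,C_{1/2}(\ket\psi),
\]
where the strict inequality holds because $e^{6/17}>1+\frac6{17}+\frac{18}{289}=\frac{409}{289}>\frac{24}{17}$.

\subsection{The geometric, fidelity-based and linear-entropy measures}

These three measures satisfy no trade-off relation (\ref{trade}) beyond monotonicity under partial trace.

Their functions are $1-\max_ip_i$, $\sqrt{1-\max_ip_i}$ and $1-\sum_ip_i^2$, of orders $\infty$, $\infty$ and $2$. Theorem 2(b) shows that $\sum_Sw_SC(\rho_S)\leq C(\rho)$ holds for all states only when $\sum_Sw_S\leq1$. Hence $\kappa_n=n$. It also shows that no positive power of these measures is superadditive.

\section{Remarks and conclusions}

For convex roof measures determined by a R\'enyi entropy, we have replaced the sufficient conditions of Ref.~\cite{LDT} by an exact criterion and found all trade-off relations of the form (\ref{trade}). For arbitrary convex roofs, superadditivity and additivity together single out the coherence of formation. On the question of necessity raised in Ref.~\cite{RC}, the conditions (\ref{L1}) and (\ref{L2}) are necessary throughout the R\'enyi class, but not in general.

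Theorems 1 and 2 extend to order zero, that is, to functions of the coherence rank, if the $t_k$ are restricted to integers. Define $D$ by Eq.~(\ref{D}) with $\alpha=0$ and $0^0=0$. Then $F(N-1)=f(u_N)$ is nondecreasing. Also $D$ is nondecreasing in each entry, so $t_k(P^z)\leq t_k(P)$, which gives Eq.~(\ref{upper}) directly. For Eq.~(\ref{attain}), give party $k$ exactly $t_k$ excited levels in the state (\ref{star}), let their total weight tend to zero, and use Eq.~(\ref{lower}).

Two questions are not settled here. Our optimality statements allow the local dimensions to grow, and stronger relations may hold in a fixed dimension. We also have no explicit criterion covering every admissible $f$. Theorem 4 shows that such a criterion must account for decompositions of the marginals other than those produced by measuring in the reference basis.

\begin{thebibliography}{99}
\bibitem{Review} A. Streltsov, G. Adesso and M. B. Plenio, Rev. Mod. Phys. \textbf{89}, 041003 (2017).
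\bibitem{BCP} T. Baumgratz, M. Cramer and M. B. Plenio, Phys. Rev. Lett. \textbf{113}, 140401 (2014).
\bibitem{Aberg} J. \AA berg, arXiv:quant-ph/0612146.
\bibitem{Yuan} X. Yuan, H. Zhou, Z. Cao and X. Ma, Phys. Rev. A \textbf{92}, 022124 (2015).
\bibitem{WY} A. Winter and D. Yang, Phys. Rev. Lett. \textbf{116}, 120404 (2016).
\bibitem{Du} S. Du, Z. Bai and X. Qi, Quantum Inf. Comput. \textbf{15}, 1307 (2015).
\bibitem{Qi} X. Qi, T. Gao and F. Yan, J. Phys. A \textbf{50}, 285301 (2017).
\bibitem{Geo} A. Streltsov, U. Singh, H. S. Dhar, M. N. Bera and G. Adesso, Phys. Rev. Lett. \textbf{115}, 020403 (2015).
\bibitem{Tan} K. C. Tan, H. Kwon, C.-Y. Park and H. Jeong, Phys. Rev. A \textbf{94}, 022329 (2016).
\bibitem{Ferrari} G. Ferrari, L. Lami, T. Theurer and M. B. Plenio, arXiv:2010.00044.
\bibitem{LRS} L. Lami, B. Regula and A. Streltsov, arXiv:2305.03489.
\bibitem{Xi} Z. Xi, Y. Li and H. Fan, Sci. Rep. \textbf{5}, 10922 (2015).
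\bibitem{Jiang} Z. Jiang, T. Zhang, X. Huang and S.-M. Fei, arXiv:2002.00165.
\bibitem{QGY} X. Qi, T. Gao and F. Yan, arXiv:2007.09544.
\bibitem{Yang} K.-K. Yang, Z.-X. Shen, Z.-X. Wang and S.-M. Fei, arXiv:2411.07803.
\bibitem{LDT} C. L. Liu, Q.-M. Ding and D. M. Tong, \emph{Superadditivity of convex roof coherence measures}, arXiv:1809.05475.
\bibitem{RC} H. Ren and L. Chen, \emph{Superadditivity of convex roof coherence measures in multipartite systems}, Commun. Theor. Phys., doi:10.1088/1572-9494/adfdb8; arXiv:2505.13095.
\bibitem{Zhu} H. Zhu, Z. Ma, Z. Cao, S.-M. Fei and V. Vedral, Phys. Rev. A \textbf{96}, 032316 (2017).
\bibitem{Yu} X.-D. Yu, D.-J. Zhang, G. F. Xu and D. M. Tong, Phys. Rev. A \textbf{94}, 060302(R) (2016).
\bibitem{Daroczy} Z. Dar\'oczy, Inf. Control \textbf{16}, 36 (1970).
\bibitem{KS} J. S. Kim and B. C. Sanders, J. Phys. A \textbf{41}, 495301 (2008).
\bibitem{Arikan} E. Ar\i kan, IEEE Trans. Inf. Theory \textbf{42}, 99 (1996).
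\bibitem{HJW} L. P. Hughston, R. Jozsa and W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993).
\bibitem{MT} M. Madiman and P. Tetali, IEEE Trans. Inf. Theory \textbf{56}, 2699 (2010).
\bibitem{HuYe} X. Hu and Z. Ye, J. Math. Phys. \textbf{47}, 023502 (2006).
\bibitem{Cui} X.-D. Cui and C. L. Liu, arXiv:2308.03116.
\end{thebibliography}

\end{document}
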